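\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,top=3cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Odd and even periods of Browkin continued fractions]{Odd and Even Period Lengths for Browkin $p$-Adic Continued Fractions of Square Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbero, Murru and Urani recently proved that every even number $\ell\geq4$ is the period length of the Browkin $p$--adic continued fraction of infinitely many square roots of integers. We go beyond this result in two directions. First, we show that odd period lengths also occur: the square root of $233323703282$ has period length $5$ in $\mathbb Q_{71}$. Since Bedocchi excluded the lengths $1$ and $3$, this determines the least odd period length. Second, for every odd prime $p$ and every even $\ell\geq4$, we prove that each residue class to a modulus prime to $p$ contains infinitely many positive and infinitely many negative integers whose square root has period length $\ell$. Hence each such length occurs in infinitely many real and infinitely many imaginary quadratic fields, with prescribed splitting at any finite set of primes other than $p$. We also give an explicit upper bound for the square roots with a given odd period length, which our example attains up to a factor smaller than $4$.
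\end{abstract}

\maketitle

\section{Introduction}

Several algorithms have been proposed for expanding a $p$--adic number into a continued fraction; an account of them is given in the survey \cite{Romeo}. The one due to Browkin \cite{Bro} terminates exactly on the rational numbers, like the real algorithm. Its behaviour on square roots of integers, however, is far from the classical one. In $\mathbb R$, every positive integer is the period length of $\sqrt D$ for infinitely many integers $D$ \cite{Friesen}. In $\mathbb Q_p$, the parity of the length plays a decisive role.

The question of which lengths occur was first studied by Bedocchi \cite{Bed1,Bed2,Bed3}. He showed that the lengths $1$ and $3$ are impossible and that, for a given $p$, any other odd length occurs at most finitely often. He also constructed infinite families with small even period lengths. Capuano, Murru and Terracini \cite{CMT} obtained infinite families for the powers of $2$, and reduced the general even case to a conjecture on what they called nice continued fractions. Barbero, Murru and Urani \cite{BMU} proved that conjecture, so that every even length $\ell\geq4$ occurs infinitely often for every odd prime $p$. These works leave open whether the even lengths are the only ones. To our knowledge, no square root of an integer with odd period length has been found before, for any prime.

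In this paper, we show that the even lengths are not the only ones. In $\mathbb Q_{71}$ we have
\begin{equation}\label{eq:example}
\sqrt{233323703282}=\left[0,\frac{2}{71},\overline{-\frac{2517}{71},-\frac{1416}{71},-\frac{1416}{71},-\frac{2517}{71},\frac{4}{71}}\right].
\end{equation}
Thus Bedocchi's exclusion of the lengths $1$ and $3$ does not extend to the next odd number (Theorem \ref{thm:odd}).

We then strengthen the theorem of \cite{BMU} on even lengths. For every odd prime $p$ and every even $\ell\geq4$, both the sign of $D$ and its residue class to any modulus prime to $p$ can be prescribed (Theorem \ref{thm:even}). It follows that each of these lengths occurs in infinitely many quadratic fields of either signature (Corollary \ref{cor:fields}). The proof refines the constructions of \cite{CMT} and \cite{BMU}. For real continued fractions, a statement of this kind, for even lengths and odd moduli, is due to Men\v{s}\'{\i}kov\'a and Muchov\'a \cite{MM}.

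Section \ref{sec:pre} contains the notation and the known results that we use. Section \ref{sec:odd} deals with odd period lengths and Section \ref{sec:even} with even ones. In Section \ref{sec:comp}, we comment on the numerical example and state what remains open.

\section{Preliminaries and notation}\label{sec:pre}

Throughout, $p$ is an odd prime, $v_q$ is the valuation at a prime $q$, and $|\cdot|$ is the Euclidean absolute value. Put $\mathcal Y:=\mathbb Z[\frac1p]\cap(-\frac p2,\frac p2)$. For $\alpha\in\mathbb Q_p$, let $s(\alpha)$ be the unique element of $\mathcal Y$ such that $\alpha-s(\alpha)\in p\mathbb Z_p$. The Browkin expansion $[a_0,a_1,\ldots]$ of $\alpha_0\in\mathbb Q_p$ is defined by
\[
a_n=s(\alpha_n),\qquad \alpha_{n+1}=\frac1{\alpha_n-a_n},
\]
and it stops if $\alpha_n=a_n$. By \emph{period length} we always mean the length of the shortest period. Since $s(-\alpha)=-s(\alpha)$, the two square roots of an integer have the same period length.

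We call $a\in\mathcal Y$ \emph{admissible} if $v_p(a)<0$. The partial quotients $a_n$ with $n\geq1$ are admissible. Conversely, if $a_0\in\mathcal Y$ and $a_1,a_2,\ldots$ is an infinite sequence of admissible numbers, then $[a_0,a_1,\ldots]$ converges in $\mathbb Q_p$ to an irrational number, of which it is the Browkin expansion \cite{Bro}.

Let $A_{-2}=B_{-1}=0$, $A_{-1}=B_{-2}=1$ and
\[
A_n=a_nA_{n-1}+A_{n-2},\qquad B_n=a_nB_{n-1}+B_{n-2}\qquad(n\geq0).
\]
For arbitrary values of the $a_i$, we have
\[
\mathcal B_n:=\begin{pmatrix}A_n&A_{n-1}\\B_n&B_{n-1}\end{pmatrix}
=\begin{pmatrix}a_0&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_n&1\\1&0\end{pmatrix},
\]
and therefore
\begin{equation}\label{eq:det}
A_{n-1}B_n-A_nB_{n-1}=(-1)^n.
\end{equation}
When $a_0,\ldots,a_n$ are all admissible, we put $k_i:=-v_p(a_i)$, $K_n:=k_0+\cdots+k_n$ and
\[
\tilde a_n:=p^{k_n}a_n,\qquad \tilde A_n:=p^{K_n}A_n,\qquad \tilde B_n:=p^{K_n-k_0}B_n.
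\]
By induction, these are integers prime to $p$. By \eqref{eq:det}, $\gcd(\tilde A_n,\tilde B_n)=1$.

We will use the following results of Bedocchi, in the form in which they are recalled in \cite[Sections 1 and 5]{CMT}.

\begin{Theorem}[\cite{Bed1,Bed2,Bed3}]\label{thm:bed}
Let $D$ be an integer such that $\sqrt D\in\mathbb Q_p$ has a periodic Browkin expansion. Then the preperiod has length at most $2$, and the period length is neither $1$ nor $3$.
\end{Theorem}

The next formulas also come from \cite[Section 5]{CMT}. We include the short proof.

\begin{Lemma}\label{lemma:sym}
Let $t\geq2$ and let $a_0,\ldots,a_t$ be admissible, with $|a_0|<p/4$. Then
\begin{align*}
\beta&=[0,a_0,\overline{a_1,\ldots,a_{t-1},a_t,a_{t-1},\ldots,a_1,2a_0}],\\
\gamma&=[0,a_0,\overline{a_1,\ldots,a_t,a_t,\ldots,a_1,2a_0}]
\end{align*}
are Browkin expansions, and
\[
\beta^2=\frac{B_{t-1}(B_t+B_{t-2})}{A_{t-1}(A_t+A_{t-2})},\qquad
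\gamma^2=\frac{B_t^2+B_{t-1}^2}{A_t^2+A_{t-1}^2}.
\]
\end{Lemma}

\begin{proof}
The first claim holds because $2a_0$ is admissible. By periodicity, we have $1/\beta=[a_0,a_1,\ldots,a_t,\ldots,a_1,a_0,\beta]$. The matrix of the palindrome $a_0,\ldots,a_t,\ldots,a_0$ is symmetric and equals $\mathcal B_t\mathcal B_{t-1}^T$. Writing it as $\left(\begin{smallmatrix}U&V\\V&W\end{smallmatrix}\right)$, we get $1/\beta=(U\beta+V)/(V\beta+W)$, that is, $\beta^2=W/U$. The same argument applies to $\gamma$, with the matrix $\mathcal B_t\mathcal B_t^T$.
\end{proof}

\section{Square roots with odd period length}\label{sec:odd}

We begin by proving \eqref{eq:example}.

\begin{Theorem}\label{thm:odd}
The Browkin expansion of $\sqrt{233323703282}$ in $\mathbb Q_{71}$ is periodic with period length $5$. Consequently, as $p$ ranges over the odd primes, the least odd period length of a square root of an integer is $5$.
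\end{Theorem}

\begin{proof}
We have $233323703282=71^2m$, where $m=46285202$. The proof rests on the following five identities between integers:
\begin{equation}\label{eq:five}
\begin{aligned}
4m-1&=71^2\cdot36727, &\qquad 2m-128545&=2517\cdot36727,\\
128545^2-m&=71^2\cdot36727\cdot89, & 128545-2521&=1416\cdot89,\\
m-2521^2&=71^2\cdot89^2.
\end{aligned}
\end{equation}
Since $2521\equiv36\pmod{71}$, the last identity and Hensel's lemma give $\delta\in\mathbb Z_{71}$ with $\delta^2=m$ and $\delta\equiv36\pmod{71}$. Define
\[
\alpha_n:=\frac{b_n+\delta}{71c_n},\qquad a_n:=\frac{\tilde a_n}{71}
\]
by means of the following table.
\[
\begin{array}{c|ccccccc}
n&0&1&2&3&4&5&6\\ \hline
b_n&0&2m&-128545&2521&-128545&2m&2m\\
c_n&m&-36727&89&89&-36727&m&-36727\\
\tilde a_n&2&-2517&-1416&-1416&-2517&4&
\end{array}
\]
By \eqref{eq:five}, for $0\leq n\leq5$ we have
\[
b_n+b_{n+1}=\tilde a_nc_n,\qquad 71^2c_nc_{n+1}=m-b_{n+1}^2,
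\]
and hence
\[
\alpha_n-a_n=\frac{\delta-b_{n+1}}{71c_n}=\frac{71c_{n+1}}{\delta+b_{n+1}}=\frac1{\alpha_{n+1}}.
\]
Each of $2m$, $-128545$ and $2521$ is congruent to $36$ modulo $71$. Thus $\delta+b_{n+1}$ is a unit, and $\alpha_n-a_n\in71\mathbb Z_{71}$. Moreover, $|\tilde a_n|\leq2517<71^2/2$, so $a_n\in\mathcal Y$. Therefore $a_n=s(\alpha_n)$ for $0\leq n\leq5$.

Since $\alpha_6=\alpha_1$, the Browkin expansion of $\alpha_0=1/(71\delta)$ is $[a_0,\overline{a_1,\ldots,a_5}]$. As $s(71\delta)=0$, this proves \eqref{eq:example}. The period length divides $5$ and $a_1\neq a_2$, so it equals $5$. The last assertion now follows from Theorem \ref{thm:bed}.
\end{proof}

Bedocchi \cite{Bed3} proved that, for fixed $p$, only finitely many square roots of integers have a given odd period length. The next proposition is an explicit form of his result.

\begin{Proposition}\label{prop:bound}
Let $D$ be an integer such that $\sqrt D\in\mathbb Q_p$ has a periodic Browkin expansion with odd period length $\ell$. Then $D$ is a positive sum of two squares, and
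\[
D<\left(\theta^{\ell-1}+\frac p2\right)^2,\qquad\text{where}\quad\theta:=\frac{p+\sqrt{p^2+16}}4.
\]
\end{Proposition}

\begin{proof}
Let $\sqrt D=[a_0,a_1,\ldots]$ and write the complete quotients as $\alpha_n=(P_n+\sqrt D)/Q_n$, with $P_n,Q_n\in\mathbb Q$. Then $Q_1=D-a_0^2$ and $Q_{n-1}Q_n=D-P_n^2$ for $n\geq1$. By Theorem \ref{thm:bed}, we have $\alpha_{\ell+2}=\alpha_2$. Hence $P_{\ell+2}=P_2$ and $Q_{\ell+2}=Q_2$, which gives $Q_{\ell+1}=Q_1$.

The number $\alpha_{\ell+1}$ is purely periodic. Let $\left(\begin{smallmatrix}A&A'\\B&B'\end{smallmatrix}\right)$ be the matrix of its first $\ell$ partial quotients, which has determinant $-1$. Then $\alpha_{\ell+1}$ is a root of $BX^2+(B'-A)X-A'$, whose discriminant is $(A+B')^2+4$. Computing the squared difference of the two roots in two ways, we obtain
\[
\frac{4D}{(D-a_0^2)^2}=\frac{(A+B')^2+4}{B^2}.
\]
So $D$ is positive and is a sum of two rational squares, hence of two integer squares. The same identity shows that $|D-a_0^2|\leq|B|D^{1/2}$, where $D^{1/2}$ is the positive real root.

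Now $B$ is the denominator of index $\ell-1$ in the expansion of $\alpha_{\ell+1}$. Since $\theta^2=\frac p2\theta+1$, the recurrence for the denominators gives $|B|\leq\theta^{\ell-1}$. Therefore
\[
D^{1/2}-|a_0|\leq\frac{|D-a_0^2|}{D^{1/2}+|a_0|}\leq\theta^{\ell-1},
\]
and the claim follows from $|a_0|<p/2$.
\end{proof}

\section{Even period lengths in arithmetic progressions}\label{sec:even}

We now look for expansions of the first type in Lemma \ref{lemma:sym}. As in \cite{CMT}, we fix $a_0,\ldots,a_{t-1}$ and let the denominator of the central partial quotient $a_t$ grow. From \cite[Section 3]{BMU} we take two ideas. One is to impose $\tilde A_{t-2}\mid\tilde B_{t-1}$. The other is to put a high power of an auxiliary prime into $\tilde A_{t-1}$, by means of Dirichlet's theorem and a density argument.

Our new ingredient is to make $\tilde A_{t-1}$ also divisible by the given modulus, while keeping control of the powers of $p$ modulo $\tilde A_{t-1}^3$. The congruence modulo $\tilde A_{t-1}^2$ makes $D$ an integer, and the extra factor allows us to choose its residue class.

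\begin{Definition}
A non-zero integer $x\not\equiv2\pmod4$ is \emph{saturated} if there are integers $h\geq1$ and $y_0$ such that $p^h=1+xy_0$ and $\gcd(x,y_0)=1$.
\end{Definition}

We use the lifting-the-exponent lemma in the following form. If $q$ is a prime and $g>1$ satisfies $g\equiv1\pmod q$, with $g\equiv1\pmod4$ when $q=2$, then
\begin{equation}\label{eq:lte}
v_q(g^j-1)=v_q(g-1)+v_q(j)\qquad(j\geq1).
\end{equation}

\begin{Lemma}\label{lemma:powers}
Let $x$ be saturated and let $y\in\mathbb Z$. Then $p^L\equiv1+xy\pmod{x^3}$ for infinitely many positive integers $L$.
\end{Lemma}

\begin{proof}
The classes modulo $x^3$ that are congruent to $1$ modulo $x$ form a multiplicative group of order $x^2$, which contains $p^h$. By \eqref{eq:lte}, $v_q(p^{hj}-1)=v_q(x)+v_q(j)$ for every prime $q\mid x$. Hence $p^h$ has order $x^2$ and generates this group.
\end{proof}

\begin{Lemma}\label{lemma:M}
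Let $N\geq1$ be prime to $p$. There is a positive multiple $M$ of $N$, with the same prime factors as $N$, having the following property: for every odd prime $r\neq p$ with $r\equiv-1\pmod M$, the integers $\pm Mr^e$ are saturated for all sufficiently large $e$.
\end{Lemma}

\begin{proof}
Put $h_0:=2\varphi(N)$ and
\[
M:=\prod_{q\mid N}q^{v_q(p^{h_0}-1)},
\]
where $q$ runs over primes. Then $N\mid M$, and $8\mid M$ if $N$ is even. For $r$ as in the statement, it follows that both $r$ and $(r-1)/2$ are prime to $M$.

The integer $h_1:=h_0(r-1)/2$ is a multiple of $r-1$, so $w:=v_r(p^{h_1}-1)\geq1$. Given $e\geq w$, let $h:=h_1r^{e-w}$. By \eqref{eq:lte}, we have $v_r(p^h-1)=e$ and $v_q(p^h-1)=v_q(M)$ for every prime $q\mid M$. Thus $(p^h-1)/(Mr^e)$ is an integer prime to $Mr^e$.
\end{proof}

The next two propositions choose $a_{t-1}$ and $a_t$, respectively.

\begin{Proposition}\label{prop:penultimate}
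Let $t\geq2$, let $a_0,\ldots,a_{t-2}$ be admissible, and let $N\geq1$ be prime to $p\tilde A_{t-2}$. Every non-empty open interval $I\subseteq(-\frac p2,\frac p2)$ contains an admissible $a_{t-1}$ such that
\begin{itemize}
\item[(i)] $\tilde A_{t-1}$ is a saturated multiple of $N$;
\item[(ii)] $\tilde A_{t-2}\mid\tilde B_{t-1}$.
\end{itemize}
\end{Proposition}

\begin{proof}
Put $u:=\tilde A_{t-2}$, $v:=\tilde B_{t-2}$ and $\sigma:=2K_{t-2}-k_0$, and let $M$ be given by Lemma \ref{lemma:M}. After shrinking $I$, we may assume that all the elements of the open interval $J:=A_{t-2}I+A_{t-3}$ have the same sign $\varepsilon\in\{\pm1\}$. Since $u$ is prime to $pMv$, the Chinese remainder theorem and Dirichlet's theorem give an odd prime $r\neq p$ such that
\begin{equation}\label{eq:r}
r\equiv-1\pmod M,\qquad \varepsilon Mvr\equiv(-1)^tp^\sigma\pmod{u^2}.
\end{equation}

Consider the pairs of positive integers $(e,k)$ with $e\equiv1$ and $k\equiv0$ modulo $\varphi(u^2)$. As $\log r/\log p$ is irrational, the numbers $e\log r-k\log p$ are dense in $\mathbb R$, and they remain so if $e$ is required to exceed a given bound. Hence we can choose such a pair for which
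\[
x:=\varepsilon Mr^e\ \text{ is saturated}\qquad\text{and}\qquad \frac{x}{p^{K_{t-2}+k}}\in J.
\]
Define the rational number $a_{t-1}\in I$ by
\[
A_{t-1}=a_{t-1}A_{t-2}+A_{t-3}=\frac{x}{p^{K_{t-2}+k}}.
\]
Comparing valuations gives $v_p(a_{t-1})=-k$. Let $B_{t-1}=a_{t-1}B_{t-2}+B_{t-3}$ and $z:=p^{K_{t-2}+k-k_0}B_{t-1}$. By \eqref{eq:det},
\[
uz=vx-(-1)^tp^{\sigma+k}.
\]
We have $r^e\equiv r$ and $p^k\equiv1$ modulo $u^2$, so the right-hand side is divisible by $u^2$ by \eqref{eq:r}. Therefore $z$ is an integer multiple of $u$.

In particular, $A_{t-1}$ and $B_{t-1}$ lie in $\mathbb Z[\frac1p]$, and hence so do $a_{t-1}u$ and $a_{t-1}v$. Since $\gcd(u,v)=1$, we get $a_{t-1}\in\mathbb Z[\frac1p]$. Thus $a_{t-1}$ is admissible, with $\tilde A_{t-1}=x$ and $\tilde B_{t-1}=z$.
\end{proof}

\begin{Proposition}\label{prop:central}
Let $t\geq2$, $N\geq1$ and $R\in\mathbb Z$. Let $a_0,\ldots,a_{t-1}$ be admissible numbers that satisfy conditions \textup{(i)} and \textup{(ii)} of Proposition \ref{prop:penultimate}, together with
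\begin{equation}\label{eq:real}
|a_0|<\frac p4,\qquad |A_{t-1}|>\frac4p\,|A_{t-2}|.
\end{equation}
Then there are infinitely many integers $D\equiv R\pmod N$, having the sign of $(-1)^tA_{t-2}B_{t-1}$, for which a square root of $D$ in $\mathbb Q_p$ has a Browkin expansion
\[
[0,a_0,\overline{a_1,\ldots,a_{t-1},a_t,a_{t-1},\ldots,a_1,2a_0}]
\]
with period length $2t$. Here only $a_t$ depends on $D$.
\end{Proposition}

\begin{proof}
Put $u:=\tilde A_{t-2}$, $v:=\tilde B_{t-2}$, $x:=\tilde A_{t-1}$, $z:=\tilde B_{t-1}$ and $\tau:=K_{t-2}+K_{t-1}-k_0$. By \eqref{eq:det},
\begin{equation}\label{eq:uz}
uz=vx-(-1)^tp^\tau.
\end{equation}
Since $N\mid x$ and $\gcd(x,pz)=1$, there is an integer $n$ such that $p^{2k_0}(z/u)\,n\equiv R\pmod N$. By Lemma \ref{lemma:powers}, there are infinitely many $L>k_{t-1}$ for which $y:=(p^L-1)/x$ is an integer satisfying
\begin{equation}\label{eq:y}
v+(-1)^tp^\tau y\equiv nx\pmod{x^2}.
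\end{equation}
For each such $L$, define
\[
a_t:=-\frac{2uy}{p^{L-k_{t-1}}}=-2\,(1-p^{-L})\,\frac{A_{t-2}}{A_{t-1}}.
\]
The first expression shows that $a_t\in\mathbb Z[\frac1p]$ and $v_p(a_t)=k_{t-1}-L<0$. The second one, together with \eqref{eq:real}, shows that $|a_t|<p/2$. Hence $a_t$ is admissible.

The recurrences and \eqref{eq:det} give
\[
A_t+A_{t-2}=2p^{-L}A_{t-2},\qquad
B_t+B_{t-2}=\frac{2\left((-1)^t+p^{-L}A_{t-2}B_{t-1}\right)}{A_{t-1}}.
\]
By Lemma \ref{lemma:sym}, the continued fraction in the statement is the Browkin expansion of a square root of
\begin{equation}\label{eq:D}
D:=\frac{B_{t-1}\left((-1)^tp^L+A_{t-2}B_{t-1}\right)}{A_{t-1}^2A_{t-2}}.
\end{equation}
Clearing the powers of $p$ and using \eqref{eq:uz}, we find
\[
D=p^{2k_0}\cdot\frac zu\cdot\frac{uz+(-1)^tp^{\tau+L}}{x^2}
=p^{2k_0}\cdot\frac zu\cdot\frac{v+(-1)^tp^\tau y}{x}.
\]
By \eqref{eq:y}, the last factor is an integer congruent to $n$ modulo $x$, hence modulo $N$. So $D$ is an integer and $D\equiv R\pmod N$.

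By \eqref{eq:D}, $|D|$ tends to infinity with $L$, and $D$ has the sign of $(-1)^tA_{t-2}B_{t-1}$ for large $L$. Finally, for large $L$ the valuation of $a_t$ is smaller than that of every other partial quotient. Then $a_t$ occurs exactly once in the repeated block, so the period length is exactly $2t$.
\end{proof}

\begin{Theorem}\label{thm:even}
Let $p$ be an odd prime, $t\geq2$, $R\in\mathbb Z$, and let $N\geq1$ be prime to $p$. There are infinitely many positive and infinitely many negative integers $D\equiv R\pmod N$ such that $\sqrt D\in\mathbb Q_p$ has a periodic Browkin expansion with period length $2t$.
\end{Theorem}

\begin{proof}
Fix $\eta\in\{\pm1\}$. We first find \emph{real} numbers $a_0,\ldots,a_{t-1}\in(-\frac p2,\frac p2)$ that satisfy \eqref{eq:real} and
\begin{equation}\label{eq:sign}
\eta\,(-1)^tA_{t-2}B_{t-1}>0.
\end{equation}
Take the first $t-2$ of them equal to $0$.
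\begin{itemize}
\item If $t$ is even, take $a_{t-2}=\frac14$ and $a_{t-1}=\eta$. Then $A_{t-2}=\frac14$, $A_{t-1}=1+\frac\eta4$ and $B_{t-1}=\eta$.
\item If $t$ is odd, take $a_{t-2}=-\eta$ and $a_{t-1}=\frac75$. Then $A_{t-2}=1$, $A_{t-1}=\frac75$ and $B_{t-1}=1-\frac75\eta$.
\end{itemize}
In both cases the required inequalities hold, because $\frac4p\leq\frac43<\frac75<\frac32\leq\frac p2$. They are strict, so they hold on a product $I_0\times\cdots\times I_{t-1}$ of non-empty open subintervals of $(-\frac p2,\frac p2)$.

For large $k$, the interval $p^kI_i$ contains integers in every class modulo $pN$. Hence we can choose admissible numbers $a_i\in I_i$, for $0\leq i\leq t-2$, such that $a_0\equiv1$ and $a_i\equiv0$ for $i\geq1$, modulo $N\mathbb Z[\frac1p]$. Then $A_i\equiv1$ for $-1\leq i\leq t-2$, so $\tilde A_{t-2}$ is prime to $N$. We now choose $a_{t-1}\in I_{t-1}$ by Proposition \ref{prop:penultimate} and apply Proposition \ref{prop:central}. By \eqref{eq:sign}, the resulting integers $D$ have sign $\eta$.
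\end{proof}

\begin{Remark}
By Proposition \ref{prop:bound}, the conclusion of Theorem \ref{thm:even} fails for every odd length: negative integers never occur, and neither do integers congruent to $3$ modulo $4$.

For $N=1$, Propositions \ref{prop:penultimate} and \ref{prop:central} apply to arbitrary admissible $a_0,\ldots,a_{t-2}$ with $|a_0|<p/4$. Indeed, since $p/2>4/p$, there is always an interval $I$ of values of $a_{t-1}$ on which \eqref{eq:real} holds. This special case is the result on period lengths obtained in \cite{BMU}.
\end{Remark}

\begin{Corollary}\label{cor:fields}
Let $t\geq2$ and let $S$ be a finite set of primes different from $p$. Prescribe, for each prime in $S$, whether it is to be split, inert or ramified. There are infinitely many real and infinitely many imaginary quadratic fields with this behaviour that have the form $\mathbb Q(\sqrt D)$, where $D$ is an integer and $\sqrt D\in\mathbb Q_p$ has period length $2t$.
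\end{Corollary}

\begin{proof}
Each of the three behaviours of a prime $q$ in $\mathbb Q(\sqrt D)$ is forced by a suitable class of $D$ modulo $q^3$. Hence Theorem \ref{thm:even} provides one field of each signature. Given finitely many such fields, choose a prime outside $S\cup\{p\}$ that is unramified in all of them, and require in addition that it be ramified. This yields a new field of each signature.
\end{proof}

\section{Some computational considerations}\label{sec:comp}

Lemma \ref{lemma:sym} gives an independent check of \eqref{eq:example}. For $p=71$ and $(\tilde a_0,\tilde a_1,\tilde a_2)=(2,-2517,-1416)$, we have
\[
(\tilde A_0,\tilde A_1,\tilde A_2)=(2,7,170),\qquad(\tilde B_0,\tilde B_1,\tilde B_2)=(1,-2517,3569113),
\]
so the square of the continued fraction in \eqref{eq:example} is
\[
71^2\cdot\frac{3569113^2+71^2\cdot2517^2}{170^2+71^2\cdot7^2}
=71^2\cdot\frac{12770503798618}{275909}=71^2\cdot46285202.
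\]
The example was found by looking for partial quotients that keep the numerators $\tilde A_n$ very small, so that this division has a chance of being exact. The same cancellation makes $D$ almost as large as it can be: here $D^{1/2}\approx4.83\cdot10^5$, while Proposition \ref{prop:bound} gives $D^{1/2}<1.6\cdot10^6$ for $p=71$ and $\ell=5$.

The two formulas of Lemma \ref{lemma:sym} also show why the method of Section \ref{sec:even} does not reach odd lengths. In the even case, the prime-to-$p$ part of $A_{t-1}(A_t+A_{t-2})$ can be kept fixed while $a_t$ varies, and integrality becomes a congruence to a fixed modulus. In the odd case, the corresponding modulus is $\tilde A_t^2+p^{2k_t}\tilde A_{t-1}^2$, which grows with $k_t$.

We have therefore not determined the full set of period lengths. As $p$ varies, this set contains $5$ and all the even positive integers, and it contains neither $1$ nor $3$. We do not know whether it contains any odd $\ell\geq7$, or whether the length $5$ occurs for infinitely many primes. By Proposition \ref{prop:bound}, for each given $p$ and odd $\ell$, the question of whether $\ell$ occurs can be settled by a finite computation.

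\begin{thebibliography}{9}

\bibitem{BMU} S. Barbero, N. Murru, M. Urani, \emph{Periodicity and period-length bounds for Browkin $p$-adic continued fractions}, arXiv:2609.15531 (2026).

\bibitem{Bed1} E. Bedocchi, \emph{Nota sulle frazioni continue $p$-adiche}, Ann. Mat. Pura Appl. (4) \textbf{152} (1988), 197--207.

\bibitem{Bed2} E. Bedocchi, \emph{Remarks on periods of $p$-adic continued fractions}, Boll. Un. Mat. Ital. A (7) \textbf{3} (1989), 209--214.

\bibitem{Bed3} E. Bedocchi, \emph{Sur le d\'eveloppement de $\sqrt m$ en fraction continue $p$-adique}, Manuscripta Math. \textbf{67} (1990), 187--195.

\bibitem{Bro} J. Browkin, \emph{Continued fractions in local fields, I}, Demonstratio Math. \textbf{11} (1978), 67--82.

\bibitem{CMT} L. Capuano, N. Murru, L. Terracini, \emph{On periodicity of $p$-adic Browkin continued fractions}, Math. Z. \textbf{305} (2023); arXiv:2010.07364.

\bibitem{Friesen} C. Friesen, \emph{On continued fractions of given period}, Proc. Amer. Math. Soc. \textbf{103} (1988), 9--14.

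\bibitem{MM} V. Men\v{s}\'{\i}kov\'a, H. Muchov\'a, \emph{Using continued fractions with prescribed period for universal quadratic forms}, arXiv:2601.09419 (2026).

\bibitem{Romeo} G. Romeo, \emph{Continued fractions in the field of $p$-adic numbers}, Bull. Amer. Math. Soc. \textbf{61} (2024), 343--371.

\end{thebibliography}

\end{document}
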